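\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{plain}
\newtheorem*{restateA}{Theorem~\ref{thm:main}}
\newtheorem*{restateB}{Corollary~\ref{cor:tau}}
\newtheorem*{restateC}{Theorem~\ref{thm:rational}}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Homology Cobordism and Cables of a Whitehead Double}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cochran, Franklin, Hedden and Horn found topologically slice knots that are not smoothly concordant, although their zero-framed surgeries are smoothly homology cobordant rel meridians. We give a simpler proof, which needs no Legendrian knots, Kirby calculus or pictures. Adding a longitude to a pattern raises its winding number by one, yet changes the slice genus of a satellite by at most the genus of the companion. It therefore suffices to find winding number \emph{zero} satellites of large slice genus, and the cables of a Whitehead double will do. The examples form an infinite family and are also detected by $\tau$ and $s$. We recover the rational version of the theorem as well.
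\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All knots are oriented and lie in $S^3$. For a knot $K$ we write $M_K$ for the zero-framed surgery, $\mu_K$ for the positive meridian, $g(K)$ for the Seifert genus and $g_4(K)$ for the smooth slice genus. CAT stands for either the smooth or the topological locally flat category. Let $R$ be a subring of $\Q$. We call $M_K$ and $M_J$ \emph{CAT $R$-homology cobordant rel meridians} if there is a compact oriented CAT $4$-manifold $W$ with $\partial W=M_K\sqcup -M_J$ such that both boundary inclusions are $R$-homology isomorphisms and $\mu_K$ is a positive unit times $\mu_J$ in $H_1(W;R)$. For $R=\Z$ the last condition says that the meridians are homologous. Surgery along a concordance produces such a cobordism, which suggests the following (compare \cite[Problem 1.19]{Kirby}).

\begin{question}\label{q:Z}
Must $K$ and $J$ be concordant when $M_K$ and $M_J$ are $\Z$-homology cobordant rel meridians?
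\end{question}

Cochran, Franklin, Hedden and Horn \cite[Theorem 3.1]{CFHH} showed that the smooth answer is no, even among topologically slice knots. They compare a knot with its Mazur satellite. To separate the two they draw a Legendrian front of the pattern, choose a companion for which the slice-Bennequin inequality is sharp, stabilize it, and follow the Thurston--Bennequin and rotation numbers through the Legendrian satellite construction. Ray \cite{Ray} and Cochran--Ray \cite[Theorem 4.1]{CR} obtained infinite families by the same method, and Levine \cite{Levine} computed $\tau$ of Mazur satellites using bordered Floer homology. Later work, by more elaborate means, gave non-concordant knots with homeomorphic zero surgeries \cite{Yasui}, with diffeomorphic traces \cite{MP}, and rationally slice counterexamples to Question~\ref{q:Z} \cite{Collins}.

Our purpose is to prove the theorem of \cite{CFHH} without computing any smooth invariant of a winding number one satellite directly. We prove it in the following form.

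\begin{restateA}
There are topologically slice knots $K,K_1,K_2,\dots$ such that every $M_{K_n}$ is smoothly $\Z$-homology cobordant rel meridians to $M_K$, while $g_4(K)\le 1$ and $g_4(K_n)\ge n-1$. In particular, $K_n$ is not smoothly concordant to $K$ when $n\ge 3$.
\end{restateA}

Here is the idea. Let $K$ be the Whitehead double of the trefoil. The $(n,1)$-cable of the Whitehead double of $K$ is a winding number zero satellite of $K$, and counting crossings in a braid shows that its slice genus is at least $n$. Band this cable to a longitude of $K$ and call the result $K_n$. The winding number is now one, which gives the homology cobordism. But the longitude bounds a genus one surface that misses the cable, so the slice genus has dropped by at most one. The same reasoning gives:

\begin{restateB}
For $n\ge3$ we have $\tau(K_n)>\tau(K)$ and $s(K_n)>s(K)$. Thus the smooth homology cobordism class of the zero surgery, rel meridians, determines neither $\tau$ nor $s$.
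\end{restateB}

The proof of Theorem~\ref{thm:main} quotes three substantial results: Freedman's theorem on Alexander polynomial one knots, the slice-Bennequin inequality, and Rudolph's positivity lemma for Whitehead doubles. The proof in \cite{CFHH} needs these three too, the last two in Legendrian form. We use their original braid versions \cite{Rudolph}, and the Legendrian satellite calculation is replaced by the elementary Lemma~\ref{lem:longitude}.

There is a rational analogue of Question~\ref{q:Z}. Two knots are \emph{CAT $\Q$-concordant} if they cobound a CAT annulus in a CAT rational homology $S^3\times[0,1]$ bounded by two copies of $S^3$.

\begin{question}\label{q:Q}
Must $K$ and $J$ be CAT $\Q$-concordant when $M_K$ and $M_J$ are CAT $\Q$-homology cobordant rel meridians?
\end{question}

This was also settled in \cite[Theorem 5.1]{CFHH}. For completeness we deduce it in Section~\ref{sec:rational}, using the same obstructions as that paper.

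\begin{restateC}
Question~\ref{q:Q} has a negative answer in each category, and the smooth counterexamples can be taken to be topologically slice.
\end{restateC}

Several ingredients should be credited. The cobordism of Section~\ref{sec:traces} is the one built in \cite[Theorem 2.1]{CFHH}. We only describe it differently, as the complement of one knot trace in another, so that its boundary and homology are immediate. Such trace embeddings are folklore; compare \cite[Proposition 3.1]{CR}. Cables of a Whitehead double appear in \cite{CFHH} in connection with Question~\ref{q:Q}, and that paper also notices a Whitehead double lying on a Seifert surface of the Mazur satellite. Capping a longitude with a Seifert surface of the companion is classical, and the count in Lemma~\ref{lem:cable} is standard. Cochran and Harvey \cite{CH} bound the distance between two satellites of equal winding number in terms of the patterns alone, whereas the bound in Lemma~\ref{lem:longitude} involves the companion alone. What we have not seen before is the use of this bound to reduce Question~\ref{q:Z} to winding number zero.

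\section{Satellite knots and embedded traces}\label{sec:traces}

A \emph{pattern} is an oriented knot $P$ in the interior of $V=S^1\times D^2$, and its \emph{winding number} is its class in $H_1(V)=\Z$. Identifying $V$ with a tubular neighborhood $N(K)$ by the zero framing carries $P$ to the \emph{satellite} $P(K)$. The unknot is denoted by $U$. The \emph{trace} of a knot is the $4$-ball with a zero-framed $2$-handle attached along the knot; its boundary is the zero surgery.

\begin{theorem}[{\cite[Theorem 2.1]{CFHH}}]\label{thm:cobordism}
Let $P$ have winding number $p>0$, and put $R=\Z[1/p]$. Assume that $P(U)$ bounds a CAT disk $\Delta$ in a CAT $R$-homology $4$-ball $B$ with $\partial B=S^3$. Then $M_K$ and $M_{P(K)}$ are CAT $R$-homology cobordant rel meridians for every knot $K$.
\end{theorem}

For Theorem~\ref{thm:main} we need only the following case, in which $B$ is a $4$-ball.

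\begin{corollary}\label{cor:one}
If $P$ has winding number one and $P(U)=U$, then $M_K$ and $M_{P(K)}$ are smoothly $\Z$-homology cobordant rel meridians for every knot $K$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:cobordism}]
Glue $B$ to $B^4$ by identifying both $N(U)\subset\partial B$ and $N(K)\subset\partial B^4$ with $V$. Call the result $X$, and orient it compatibly with $B^4$. When $B$ is a ball it serves as a $2$-handle, and $X$ is the trace of $K$. In every case $\partial X=M_K$. The gluing identifies $\partial\Delta$ with $P(K)$. Hence, if $N(\Delta)\subset B$ is a tubular neighborhood (see \cite[\S9.3]{FQ} in the topological case), then
\[
X'=B^4\cup N(\Delta)\subset X
\]
is a $4$-ball with a $2$-handle attached along $P(K)$.

Each of $X'$ and $X$ is a union of two $R$-acyclic pieces, meeting in $N(P)$ and in $V$ respectively. The inclusion $N(P)\to V$ multiplies $H_1$ by the unit $p$. By Mayer--Vietoris, $X'\to X$ is therefore an $R$-homology isomorphism, and $H_2(X;R)\cong H_1(V;R)$ is generated by a capped-off Seifert surface of $K$. This surface lies in $\partial X$, so the intersection form of $X$ vanishes. Thus the handle of $X'$ has framing zero, and $\partial X'=M_{P(K)}$.

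Attach an external collar to $X$ and remove the interior of $X'$. This leaves a manifold $W$ with $\partial W=M_K\sqcup-M_{P(K)}$. Excision gives
\[
H_*(W,M_{P(K)};R)\cong H_*(X,X';R)=0,
\]
and then $H_*(W,M_K;R)=0$ by duality. Finally, the curve $\mu_K\subset\partial V$ lies in both $\partial X$ and $\partial X'$, and its linking number with $P(K)$ is $p$. So $\mu_K=p\,\mu_{P(K)}$ in $H_1(W)$.
\end{proof}

Question~\ref{q:Z} is sometimes posed with the extra hypothesis that each meridian normally generates $\pi_1(W)$. This holds in Corollary~\ref{cor:one} if $\Delta$ is the standard disk. Indeed, $X$ is simply connected and is obtained from $W$ by adding a $2$-handle along $\mu_{P(K)}$ and a $4$-handle, so $\mu_{P(K)}$ normally generates. The two meridians are freely homotopic, because they represent the same generator of the fundamental group of the exterior of $\Delta$, which is $S^1\times B^3\subset W$.

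\section{Non-concordant knots from winding number zero satellites}\label{sec:examples}

\begin{theorem}\label{thm:main}
There are topologically slice knots $K,K_1,K_2,\dots$ such that every $M_{K_n}$ is smoothly $\Z$-homology cobordant rel meridians to $M_K$, while $g_4(K)\le 1$ and $g_4(K_n)\ge n-1$. In particular, $K_n$ is not smoothly concordant to $K$ when $n\ge 3$.
\end{theorem}

Let $T$ be the right-handed trefoil, and write $J_{n,1}$ for the $(n,1)$-cable of a knot $J$. Let $D$ be the Whitehead pattern, so that $D(J)$ is the untwisted positive double of $J$. This pattern has winding number zero, bounds a genus one surface in $V$, and satisfies $D(U)=U$. We use the following published results.

\begin{itemize}
\item[(a)] A knot with Alexander polynomial one is topologically slice \cite[Theorem 11.7B]{FQ}.
\item[(b)] If a knot $J$ is the closure of a braid with $b$ strands and exponent sum $e$, then $2g_4(J)\ge e-b+1$ \cite[\S3]{Rudolph}.
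\item[(c)] If $J$ is a nontrivial strongly quasipositive knot, then $D(J)$ is the closure of a strongly quasipositive braid with $e=b+1$ \cite[Lemma 2]{Rudolph}.
\end{itemize}

Strongly quasipositive braids are the products of the elements $(\sigma_i\cdots\sigma_{j-1})\sigma_j(\sigma_i\cdots\sigma_{j-1})^{-1}$, $i\le j$, and strongly quasipositive knots are their closures. All we need is that (c) applies to $T$, the closure of $\sigma_1^3$, and then again to $D(T)$, which is nontrivial by (b). Hence
\begin{equation}\label{eq:double}
D(D(T))\text{ is the closure of a braid with } e=b+1.
\end{equation}

\begin{lemma}\label{lem:cable}
If a knot $J$ is the closure of a braid with $e=b+1$, then $g_4(J_{n,1})\ge n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Replace each strand by $n$ parallel strands. The new braid has $nb$ strands and exponent sum $n^2e$. Its closure is the $(n,ne)$-cable of $J$, since the blackboard framing is $e$. Multiplying by $(\sigma_1\cdots\sigma_{n-1})^{1-ne}$ turns the closure into $J_{n,1}$, and the exponent sum becomes
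\[
n^2e+(n-1)(1-ne)=ne+n-1=nb+2n-1.
\]
Now apply (b).
\end{proof}

The next lemma is the main point. Its genus bound does not depend on the pattern.

\begin{lemma}\label{lem:longitude}
For every pattern $Q$ of winding number zero there is a pattern $Q^+$ of winding number one such that $Q^+(U)$ is isotopic to $Q(U)$, and such that, for every knot $J$, the knots $Q^+(J)$ and $Q(J)$ cobound a smooth connected oriented surface of genus $g(J)$ in $S^3\times[0,1]$.
\end{lemma}

\begin{proof}
Let $\lambda=S^1\times\{1\}\subset\partial V$ be the longitude. Join $Q$ to $\lambda$ by a band in $V$ that respects orientations and meets $Q\cup\partial V$ only at its two ends. Let $Q^+$ be the band sum, pushed into the interior of $V$. Its winding number is one.

Identify $V$ with $N(J)$. Then $\lambda$ bounds a Seifert surface $F$ of genus $g(J)$ in the exterior of $V$. In particular, $F$ misses $Q(J)$ and meets the band only along $\lambda$. The band gives a pair of pants in $S^3\times[0,1]$ from $Q^+(J)$ to $Q(J)\cup\lambda$. Capping off $\lambda$ with $F$ yields the required surface. If $J=U$, then $F$ is a disk, and sliding across $F$ and back along the band is an isotopy from $Q^+(U)$ to $Q(U)$.
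\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q_n\subset V$ be the $(n,1)$-cable of $D$, taken with the framing induced by the genus one surface that $D$ bounds in $V$. This surface becomes a Seifert surface of $D(J)$ for every $J$, so $Q_n(J)=D(J)_{n,1}$. The winding number of $Q_n$ is zero, and $Q_n(U)=U$. By Lemma~\ref{lem:longitude}, $Q_n^+$ has winding number one and $Q_n^+(U)=U$. Put
\[
K=D(T),\qquad K_n=Q_n^+(K).
\]
Corollary~\ref{cor:one} provides the homology cobordisms.

For a pattern $P$ of winding number $w$, Alexander polynomials satisfy $\Delta_{P(J)}(t)\doteq\Delta_{P(U)}(t)\,\Delta_J(t^w)$ \cite[Theorem 6.15]{Lickorish}. This gives first $\Delta_K\doteq1$ and then $\Delta_{K_n}\doteq1$. So all these knots are topologically slice by (a).

Finally, $g_4(K)\le g(K)\le1$. By Lemma~\ref{lem:longitude}, followed by \eqref{eq:double} and Lemma~\ref{lem:cable},
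\[
g_4(K_n)\ \ge\ g_4\bigl(Q_n(K)\bigr)-g(K)\ \ge\ g_4\bigl(D(D(T))_{n,1}\bigr)-1\ \ge\ n-1.\qedhere
\]
\end{proof}

Since their slice genera are unbounded, the $K_n$ represent infinitely many smooth concordance classes. The invariants of Ozsv\'ath--Szab\'o and Rasmussen detect this too.

\begin{corollary}\label{cor:tau}
For $n\ge3$ we have $\tau(K_n)>\tau(K)$ and $s(K_n)>s(K)$. Thus the smooth homology cobordism class of the zero surgery, rel meridians, determines neither $\tau$ nor $s$.
\end{corollary}

\begin{proof}
Let $\nu$ be $\tau$ or $s/2$. Then $\nu(U)=0$, and $\nu$ changes by at most $h$ across a smooth connected cobordism of genus $h$ \cite{OS,Rasmussen}. Moreover (b) holds with $\nu$ in place of $g_4$ \cite{Livingston,Plamenevskaya,Shumakovitch}. These are the only properties of $g_4$ used in the estimates above. Hence $\nu(K)\le1$ and $\nu(K_n)\ge n-1$.
\end{proof}

We do not settle Question~\ref{q:Z} in the topological category. The argument does show what a positive answer there would entail: by Theorem~\ref{thm:cobordism} and Lemma~\ref{lem:longitude}, the topological slice genus of $Q(J)$ would be at most $2g(J)$ for every winding number zero pattern $Q$ with $Q(U)$ topologically slice.

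\section{Question~\ref{q:Q}}\label{sec:rational}

\begin{theorem}\label{thm:rational}
Question~\ref{q:Q} has a negative answer in each category, and the smooth counterexamples can be taken to be topologically slice.
\end{theorem}

\begin{proof}
The $(2,1)$-cabling pattern has winding number two and takes $U$ to $U$. By Theorem~\ref{thm:cobordism}, $M_T$ and $M_{T_{2,1}}$ are smoothly $\Q$-homology cobordant rel meridians. The jumps of the Levine--Tristram signature function $\sigma_J(\omega)$, and hence the ordinary signature $\sigma_J(-1)$, are invariants of topological $\Q$-concordance (\cite[Theorem 1.1]{ChaKo}; see also \cite{Cha}). Litherland's formula $\sigma_{J_{p,1}}(\omega)=\sigma_J(\omega^p)$ \cite{Litherland} gives $\sigma_{T_{2,1}}(-1)=0$, whereas $\sigma_T(-1)=-2$. So $T$ and $T_{2,1}$ are a counterexample in both categories.

For the second assertion, take the topologically slice knots $K$ and $K_3$ of Theorem~\ref{thm:main}. Suppose they were smoothly $\Q$-concordant. Removing a neighborhood of an arc that runs along the annulus from one end to the other would show that $K_3\#-K$ bounds a smooth disk in a rational homology ball. The invariant $\tau$ is additive and vanishes on such knots \cite[Theorem 1.1]{OS}. This would give $\tau(K_3)=\tau(K)$, contrary to Corollary~\ref{cor:tau}.
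\end{proof}

\begin{thebibliography}{99}

\bibitem{Cha} J. C. Cha, \emph{The structure of the rational concordance group of knots}, Mem. Amer. Math. Soc. \textbf{189} (2007), no.~885.

\bibitem{ChaKo} J. C. Cha and K. H. Ko, \emph{Signatures of links in rational homology spheres}, Topology \textbf{41} (2002), 1161--1182.

\bibitem{CFHH} T. D. Cochran, B. D. Franklin, M. Hedden and P. D. Horn, \emph{Knot concordance and homology cobordism}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2193--2208; arXiv:1102.5730.

\bibitem{CH} T. D. Cochran and S. Harvey, \emph{The geometry of the knot concordance space}, Algebr. Geom. Topol. \textbf{18} (2018), 2509--2540.

\bibitem{CR} T. D. Cochran and A. Ray, \emph{Shake slice and shake concordant knots}, J. Topol. \textbf{9} (2016), 861--888.

\bibitem{Collins} S. Collins, \emph{Homology cobordism, smooth concordance, and the figure eight knot}, arXiv:2210.10308.

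\bibitem{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{Kirby} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--473.

\bibitem{Levine} A. S. Levine, \emph{Nonsurjective satellite operators and piecewise-linear concordance}, Forum Math. Sigma \textbf{4} (2016), e34.

\bibitem{Lickorish} W. B. R. Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem{Litherland} R. A. Litherland, \emph{Signatures of iterated torus knots}, Topology of low-dimensional manifolds, Lecture Notes in Math. 722, Springer, 1979, 71--84.

\bibitem{Livingston} C. Livingston, \emph{Computations of the Ozsv\'ath--Szab\'o knot concordance invariant}, Geom. Topol. \textbf{8} (2004), 735--742.

\bibitem{MP} A. N. Miller and L. Piccirillo, \emph{Knot traces and concordance}, J. Topol. \textbf{11} (2018), 201--220.

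\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem{Plamenevskaya} O. Plamenevskaya, \emph{Transverse knots and Khovanov homology}, Math. Res. Lett. \textbf{13} (2006), 571--586.

\bibitem{Rasmussen} J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.

\bibitem{Ray} A. Ray, \emph{Satellite operators with distinct iterates in smooth concordance}, Proc. Amer. Math. Soc. \textbf{143} (2015), 5005--5020.

\bibitem{Rudolph} L. Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 51--59.

\bibitem{Shumakovitch} A. Shumakovitch, \emph{Rasmussen invariant, slice-Bennequin inequality, and sliceness of knots}, J. Knot Theory Ramifications \textbf{16} (2007), 1403--1412.

\bibitem{Yasui} K. Yasui, \emph{Corks, exotic 4-manifolds and knot concordance}, arXiv:1505.02551.

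\end{thebibliography}

\end{document}
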